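\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Inv}{{\sf Inv}}
\newcommand{\supp}{{\sf supp}}
\newcommand{\Wt}{{\sf Wt}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}
\pagestyle{plain}
\title{Multiplicity-free Demazure characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Demazure characters} extend the key polynomials of type $A$ to arbitrary Kac--Moody algebras. We classify the multiplicity-free ones, for every Kac--Moody algebra, by linear inequalities in the highest weight. The type $A$ classification is due to R.~Hodges--A.~Yong. In finite type, our criterion is a pattern avoidance condition in rank at most four, with three forbidden families in types $ADE$. In finite type we also classify the multiplicity-free modules generated by tensor products of extremal vectors; in type $A$ these are flagged Weyl modules. The main argument examines one copy of $\mathfrak{sl}_2$ near the lowest weight.
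\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

R.~Hodges--A.~Yong \cite{HY} determined the key polynomials whose coefficients are all $0$ or $1$. Key polynomials are the Demazure characters of type $A$. Our main result, Theorem~\ref{thm:main}, solves this problem for every Kac--Moody algebra, by a rule that is the same in all types.

Let $\g$ be a complex Kac--Moody algebra, not necessarily symmetrizable, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group $W$. Let $\Wt$ be the set of $W$-conjugates of dominant integral weights. A \emph{step} is a move
\[\mu\to s_i\mu, \text{ \ where $\mu\in\Wt$ and $n:=\pair{\mu}{\alpha_i}>0$.}\]
It has \emph{label} $i$ and \emph{size} $n$. A \emph{path} to $\nu\in\Wt$ is a sequence of steps from the dominant weight $\lambda\in W\nu$ to $\nu$. Thus paths correspond to reduced words for the shortest $w\in W$ with $w\lambda=\nu$. The \emph{Demazure operator} $\pi_i$ acts on formal exponentials of weights by
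\[\pi_i(x^{\xi})=\frac{x^{\xi}-x^{s_i\xi-\alpha_i}}{1-x^{-\alpha_i}}.\]
The \emph{Demazure characters} are given by $\kappa_\lambda=x^\lambda$ for $\lambda$ dominant, and $\kappa_{s_i\mu}=\pi_i(\kappa_\mu)$ for each step $\mu\to s_i\mu$. We call $\kappa_\nu$ \emph{multiplicity-free} if none of its coefficients exceeds $1$.

The set $\Inv(\nu)$ of \emph{inversions} of $\nu$ consists of the positive real roots $\beta$ with $\pair{\nu}{\beta}<0$. It is empty if $\nu$ is dominant, and a step changes it by
\begin{equation}\label{eqn:inv}
\Inv(s_i\mu)=s_i\Inv(\mu)\sqcup\{\alpha_i\}.
\end{equation}
Write $[\beta:\alpha_i]$ for the coefficient of $\alpha_i$ in an element $\beta$ of the root lattice.

\begin{definition}
A step $\mu\to s_i\mu$ of size $n$ is \emph{safe} if
\[[s_i\beta:\alpha_i]\geq n \text{ \ for every $\beta\in\Inv(\mu)$ with $[\beta:\alpha_i]>0$.}\]
\end{definition}

\begin{theorem}\label{thm:main}
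For $\nu\in\Wt$, the following are equivalent.
\begin{itemize}
\item[(I)] $\kappa_\nu$ is multiplicity-free.
\item[(II)] All steps of some (equivalently, every) path to $\nu$ are safe.
\item[(III)] $[x^{\nu+\beta+\gamma}]\kappa_\nu\leq 1$ for all distinct $\beta,\gamma\in\Inv(\nu)$.
\end{itemize}
\end{theorem}

Once the labels of a path of length $\ell$ are fixed, the inversions do not depend on $\lambda$, and the sizes are linear in $\lambda$. So (II) is a list of at most $\binom{\ell}{2}$ linear inequalities in $\lambda$. Let $\supp(\nu)=\{i:[\lambda-\nu:\alpha_i]>0\}$ be the set of labels in a path to $\nu$. By (\ref{eqn:inv}), a step whose label has not been used before is safe.

\begin{example}
In type $C_3$, with $\alpha_3=2\epsilon_3$ and $m\geq 1$, consider the path
\[(m,1,1)\to(m,1,-1)\to(m,-1,1)\to(-1,m,1)\to(-1,m,-1)\to(-1,-1,m).\]
Its labels are $3,2,1,3,2$. The fourth step has size $1$. Only $\beta=2\epsilon_1$ has to be tested, and $[s_3\beta:\alpha_3]=1$. The fifth step has size $m+1$. Here $\beta$ is $2\epsilon_1$ or $\epsilon_1+\epsilon_3$, and $[s_2\beta:\alpha_2]=2$ for both. So $\kappa_{(-1,-1,m)}$ is multiplicity-free exactly when $m=1$.\qed
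\end{example}

\begin{example}\label{exa:ranktwo}
In rank two, let $\pair{\alpha_2}{\alpha_1}=-a$ and $\pair{\alpha_1}{\alpha_2}=-b$, where $a,b\geq1$. Take a path with labels $1,2,1,\ldots$ from $\lambda=m_1\omega_1+m_2\omega_2$. A third step has size $(ab-1)m_1+am_2$, and is safe if this is at most $ab-1$. That forces $\lambda=\omega_1$. A fourth step is then safe when $b(ab-2)\leq ab-1$, that is, when $b=1$. After this, a fifth step is safe when $a^2-3a+1\leq a-1$, that is, when $a=3$. This last case gives the $7$-dimensional representation of $G_2$, and the path ends there.\qed
\end{example}

Now let $\g$ be finite-dimensional, with root system $\Phi$. Let $\Psi$ be the intersection of $\Phi$ with a linear subspace, with positive roots $\Psi\cap\Phi^+$. Restricting $\nu$ to the coroots of $\Psi$ gives a weight $\nu_\Psi$ of $\Psi$, called a \emph{pattern} of $\nu$. This follows the notion of pattern due to S.~Billey--A.~Postnikov \cite{BP}.

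For $k=1,2,3$, number the nodes of $A_2,A_3,D_4$ (respectively) by $0,1,\ldots,k$, so that $0$ is adjacent to all the others. A \emph{star} is the endpoint of a path with labels $0,1,\ldots,k,0$. It is \emph{forbidden} if the path does not start at $\omega_0$. For $k=1$, the stars are the regular antidominant weights, and all are forbidden.

\begin{theorem}\label{thm:patterns}
Let $\g$ be finite-dimensional.
\begin{itemize}
\item[(I)] $\kappa_\nu$ is multiplicity-free if and only if $\kappa_{\nu_\Psi}$ is, for every pattern of rank at most $4$.
\item[(II)] In types $ADE$, $\kappa_\nu$ is multiplicity-free if and only if no pattern of $\nu$ is a forbidden star.
\item[(III)] In types $ADE$, $\kappa_\nu$ is multiplicity-free if and only if $\nu=s_{j_1}\cdots s_{j_m}\mu$, where $\pair{\mu}{\beta}\geq-1$ for all nonsimple positive roots $\beta$, and $j_1,\ldots,j_m$ are distinct nodes outside $\supp(\mu)$.
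\end{itemize}
\end{theorem}

\begin{example}
For $\mathfrak{gl}_n$, the $A_2$ stars in a composition $\nu$ are its strictly increasing subsequences of length three. The forbidden $A_3$ stars are the subsequences $(a,b,c,d)$ with $b\leq a<d\leq c$ and $c-b\geq2$. Sorting by whether $a=b$ and whether $c=d$ gives the composition patterns $(0,0,2,2)$, $(0,0,2,1)$, $(1,0,2,2)$ and $(1,0,3,2)$. Together with $(0,1,2)$, this is the list in \cite[Theorem~1.1]{HY}.\qed
\end{example}

Our last theorem treats a larger class of modules. Keep $\g$ finite-dimensional, and let $\bb$ be its Borel subalgebra. Let each of $\nu^1,\ldots,\nu^m$ be conjugate to a fundamental weight. Let $v_{\nu^a}$ be an extremal vector of weight $\nu^a$ in the corresponding fundamental representation, and set
\[N(\nu^1,\ldots,\nu^m)=\UU(\bb)\,(v_{\nu^1}\otimes\cdots\otimes v_{\nu^m}).\]
The \emph{clusters} are the connected components of the graph on $\{1,\ldots,m\}$ that joins $a$ to $b$ when $\supp(\nu^a)\cap\supp(\nu^b)\neq\emptyset$. For a cluster $C$, put $\nu^C=\sum_{a\in C}\nu^a$.

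\begin{theorem}\label{thm:products}
The character of $N(\nu^1,\ldots,\nu^m)$ is multiplicity-free if and only if, for every cluster $C$, the weights $\nu^a$ with $a\in C$ lie in one closed Weyl chamber and $\kappa_{\nu^C}$ is multiplicity-free. In this case the character is $\prod_C\kappa_{\nu^C}$.
\end{theorem}

For $\mathfrak{gl}_n$, the $\nu^a$ are the indicator vectors of the columns of a diagram, and $N(\nu^1,\ldots,\nu^m)$ is dual to its \emph{flagged Weyl module}. Columns lie in one chamber exactly when they are nested. Schubert polynomials are characters of this kind, by W.~Kra\'skiewicz--P.~Pragacz \cite{KP}. Hence each multiplicity-free Schubert polynomial is a product of multiplicity-free key polynomials.

The closest earlier results are in type $A$. Besides \cite{HY}, A.~Fink--K.~M\'esz\'aros--A.~St.~Dizier \cite{FMSD} handled Schubert polynomials. P.~Guo--Z.~Lin--S.~Peng \cite{GLP} handled all flagged Weyl modules by forbidden subdiagrams, proving a conjecture of K.~M\'esz\'aros--A.~St.~Dizier--A.~Tanjaya \cite{MSDT}. In other types, we are aware only of special families. These are the finite-dimensional irreducible modules (R.~Howe \cite{Howe}; see also A.~Berenstein--A.~Zelevinsky \cite{BZ}), the minuscule Demazure modules (see \cite{DEKM}), and the modules of toric Schubert varieties (P.~Karuppuchamy \cite{Kar}). The three words that define stars occur in Y.~Gao--K.~H\"anni's characterization of Boolean elements \cite{GH}.

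The motivation in \cite{HY} is the study of Levi-spherical Schubert varieties; see \cite{HY2,GHY,Min}. In that language, Theorem~\ref{thm:main} settles the multiplicity-free problem for the maximal torus. We do not treat larger Levi subgroups.

Section~\ref{sec:2} proves a preparatory result, Theorem~\ref{thm:step}, on the effect of a single step. It was suggested by M.~Kashiwara's string property of Demazure crystals \cite{Kas}, although the proof works directly with modules. Theorems~\ref{thm:main}, \ref{thm:patterns} and \ref{thm:products} are then proved in Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5}, respectively.

\section{Demazure modules}\label{sec:2}

\subsection{Multiplicity-freeness}
Let $e_i,f_i$ be the Chevalley generators of $\g$. Let $\n\subset\bb$ be the subalgebra generated by the $e_i$, and let $\pp_i=\bb\oplus{\mathbb C}f_i$. For a real root $\beta$, let $e_\beta$ span the root space $\g_\beta$. For $\lambda$ dominant, let $V(\lambda)$ be the maximal integrable module of highest weight $\lambda$; it is irreducible if $\g$ is symmetrizable. For $\nu\in W\lambda$, the weight space $V(\lambda)_\nu$ is spanned by an \emph{extremal vector} $v_\nu$. The \emph{Demazure module} is
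\[D(\nu)=\UU(\bb)v_\nu=\UU(\n)v_\nu.\]
We use the Demazure character formula, in the generality proved by S.~Kumar and O.~Mathieu.

\begin{theorem}[{\cite[Theorem~8.2.9]{Kumar}, \cite{Mathieu}}]\label{thm:DCF}
$D(\nu)$ is finite-dimensional, with character $\kappa_\nu$.
\end{theorem}

A module is \emph{multiplicity-free} if its character is. We recall two standard facts. The reflection $s_i$ lifts to an operator $\dot s_i$ on $V(\lambda)$, which preserves every $\pp_i$-submodule and permutes the root spaces of $\g$ by conjugation. Applying these lifts along a path shows that, for any positive root $\beta$,
\begin{equation}\label{eqn:kill}
\g_\beta v_\nu\neq0\iff\beta\in\Inv(\nu).
\end{equation}
Next, if $\mu\to s_i\mu$ is a step, then $f_iv_{s_i\mu}=0$. By the PBW theorem,
\begin{equation}\label{eqn:grow}
D(s_i\mu)=\UU(\pp_i)v_{s_i\mu}=\UU(\pp_i)v_\mu=\sum_{k\geq0}f_i^kD(\mu).
\end{equation}
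In particular, Demazure modules grow along a path.

\begin{theorem}\label{thm:step}
Let $\mu\to s_i\mu$ be a step.
\begin{itemize}
\item[(a)] If it is safe and $D(\mu)$ is multiplicity-free, then $D(s_i\mu)$ is multiplicity-free.
\item[(b)] If it is not safe, then there is $\beta\in\Inv(\mu)$ such that
\[f_ie_\beta v_\mu\neq0 \text{ \ and \ } \dim D(s_i\mu)_{\mu+\beta-\alpha_i}\geq2.\]
\end{itemize}
\end{theorem}

\subsection{Lemmas}
For the rest of this section, fix the step and abbreviate
\[\alpha=\alpha_i,\quad e=e_i,\quad f=f_i,\quad v=v_\mu,\quad D=D(\mu).\]
Note that $ev=0$. Write $h(\xi)=\pair{\xi}{\alpha}$, and $h(z)=h(\xi)$ for a vector $z$ of weight $\xi$. Since $[s_i\beta:\alpha]=[\beta:\alpha]-h(\beta)$, the step is safe if and only if
\begin{equation}\label{eqn:safe}
h(\mu+\beta)\leq[\beta:\alpha] \text{ \ for all $\beta\in\Inv(\mu)$ with $[\beta:\alpha]>0$.}
\end{equation}

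For a nonzero weight vector $z\in V(\lambda)$, let
\[\varepsilon(z)=\max\{k:e^kz\neq0\} \text{ \ and \ } \varphi(z)=\max\{k:f^kz\neq0\}.\]

\begin{lemma}\label{lemma:sl2}
$\varphi(z)=\varepsilon(z)+h(z)$. If $ez\neq0$, then $\varphi(ez)=\varphi(z)+1$.
\end{lemma}
\begin{proof}
Decompose $z$ into isotypic components for the $\mathfrak{sl}_2$ generated by $e$ and $f$. If $t$ is the largest highest weight that occurs, then $\varepsilon(z)=(t-h(z))/2$ and $\varphi(z)=(t+h(z))/2$. This gives the first equality. The second follows, since $\varepsilon(ez)=\varepsilon(z)-1$ and $h(ez)=h(z)+2$.
\end{proof}

Grade $\n=\bigoplus_{k\geq0}\n^k$ by the coefficient of $\alpha$. Likewise write $D=\bigoplus_{k\geq0}D^k$, where $D^k$ is the sum of the weight spaces $D_\xi$ with $[\xi-\mu:\alpha]=k$. The subalgebra $\n^0$ is generated by the $e_j$ with $j\neq i$, so it commutes with $f$. We have
\begin{equation}\label{eqn:layers}
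D^1=\UU(\n^0)\,\n^1v \text{ \ \ and \ \ } \bigoplus_{k\geq1}D^k=\UU(\n)\,eD^0.
\end{equation}
The first equality is by the PBW theorem. For the second, locate the rightmost $e$ in a monomial in the Chevalley generators.

\begin{lemma}\label{lemma:fsquared}
If the step is safe, then $f^2D^1=0$.
\end{lemma}
\begin{proof}
By (\ref{eqn:kill}) and (\ref{eqn:layers}), it suffices to show that $f^2z=0$ for $z=e_\beta v$, where $\beta\in\Inv(\mu)$ and $[\beta:\alpha]=1$. Let $k=\varepsilon(z)$. As $ev=0$,
\[0\neq e^kz=\bigl(({\rm ad}\,e)^ke_\beta\bigr)v.\]
Hence $\beta+k\alpha\in\Inv(\mu)$, by (\ref{eqn:kill}). For this inversion, (\ref{eqn:safe}) reads $h(z)+2k\leq1+k$. Therefore $\varphi(z)=k+h(z)\leq1$, by Lemma~\ref{lemma:sl2}.
\end{proof}

Let $M=\{z\in D:\UU(\pp_i)z\subseteq D\}$ be the largest $\pp_i$-submodule contained in $D$.

\begin{lemma}\label{lemma:M}
Suppose $f^2D^1=0$. Then:
\begin{itemize}
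\item[(a)] each weight vector $y\in D^0$ satisfies $ey=0$ or $y\in M$;
\item[(b)] $D^k\subseteq M$ for all $k\geq1$;
\item[(c)] the step is safe.
\end{itemize}
\end{lemma}
\begin{proof}
(a): Suppose $ey\neq0$. Since $ey\in D^1$, Lemma~\ref{lemma:sl2} gives $\varphi(y)+1=\varphi(ey)\leq1$. So $fy=0$, and $\UU(\pp_i)y=\UU(\bb)y\subseteq D$.

(b): By (a), $eD^0\subseteq M$. Now use (\ref{eqn:layers}).

(c): Let $\beta\in\Inv(\mu)$ with $k=[\beta:\alpha]>0$, and let $t=h(\mu+\beta)$. We must show $t\leq k$, so assume $t>0$. The vector $e_\beta v$ is nonzero and lies in $M$, by (b). Thus $f^te_\beta v$ lies in $D$, and it is nonzero by Lemma~\ref{lemma:sl2}. Its degree is $k-t$, so $k-t\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}
Let $E=D(s_i\mu)$. A \emph{line} is a set of weights of the form $\Lambda=\xi+{\mathbb Z}\alpha$. Write $D_\Lambda$ and $E_\Lambda$ for the corresponding sums of weight spaces. By (\ref{eqn:grow}), $E_\Lambda=\sum_kf^kD_\Lambda$.

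(a): By Lemma~\ref{lemma:fsquared}, we may use Lemma~\ref{lemma:M}. We show that each $E_\Lambda$ is multiplicity-free.

\noindent\emph{Case 1:} ($D_\Lambda\subseteq M$) Then $E_\Lambda=D_\Lambda$, which is multiplicity-free by hypothesis.

\noindent\emph{Case 2:} (some weight vector $y\in D_\Lambda$ is not in $M$) By Lemma~\ref{lemma:M}, $y\in D^0$ and $ey=0$. So $h(y)\geq0$. Since $y$ has degree $0$, every weight $\xi$ of $D_\Lambda$ has $h(\xi)\geq h(y)\geq 0$. Suppose $z\in D_\Lambda$ is a nonzero vector of a different weight from $y$. Then $z$ has positive degree, so $z\in M$ and $h(z)\geq2$. But then $f^{h(z)}z$ is a nonzero vector of $D_\Lambda$ on which $h$ is negative, a contradiction. Hence $D_\Lambda={\mathbb C}y$, and $E_\Lambda$ is an irreducible $\mathfrak{sl}_2$-module.

(b): By Lemma~\ref{lemma:M}(c), $f^2D^1\neq0$. Among the weights $\xi$ of $D^1$ with $f^2D_\xi\neq0$, choose one for which $\beta:=\xi-\mu$ has least height. Let $K=\sum_{j\neq i}e_jD_{\xi-\alpha_j}$. Since $f$ commutes with these $e_j$, minimality gives $f^2K=0$. Now
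\[D_\xi=K+\g_\beta v \text{ \ \ and \ \ } D_\xi=K+eD_{\xi-\alpha},\]
by (\ref{eqn:layers}) and because the $e_j$ generate $\n$, respectively. The first equality shows that $\beta\in\Inv(\mu)$ and $f^2e_\beta v\neq0$. The second provides $y\in D_{\xi-\alpha}$ with $f^2ey\neq0$.

Put $t=h(y)$ and $k=\varepsilon(y)\geq1$. By Lemma~\ref{lemma:sl2}, $t+k=\varphi(y)=\varphi(ey)-1\geq1$. Let $\Lambda$ be the line through $\xi$. By Theorem~\ref{thm:DCF} and the definition of $\pi_i$,
\[\dim E_{\xi-\alpha}=\sum_{\zeta\in\Lambda,\ h(\zeta)\geq|t|}\dim D_\zeta\ -\sum_{\zeta\in\Lambda,\ h(\zeta)\leq-|t|-2}\dim D_\zeta.\]
As $y\in D^0$, all weights $\zeta$ of $D_\Lambda$ have $h(\zeta)\geq t$. So the second sum is zero. The vectors $e^{k-1}y$ and $e^ky$ are nonzero, and
\[h(e^ky)>h(e^{k-1}y)=t+2k-2\geq|t|,\]
because $k\geq1$ and $t+k\geq1$. Both therefore contribute to the first sum, and $\dim E_{\xi-\alpha}\geq2$.\qed

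\section{Proof of the classification theorem}\label{sec:3}

\subsection{Witnesses and proof of necessity}
A \emph{witness} for $\nu$ is a pair $(\beta,\gamma)$ of distinct inversions of $\nu$ such that
\[e_\gamma e_\beta v_\nu\neq0 \text{ \ and \ } \dim D(\nu)_{\nu+\beta+\gamma}\geq2.\]

\begin{proposition}\label{prop:witness}
If some path to $\nu$ has a step that is not safe, then $\nu$ has a witness.
\end{proposition}
\begin{proof}
Let $\mu\to s_i\mu$ be that step, and take $\beta$ from Theorem~\ref{thm:step}(b). The operator $\dot s_i$ preserves $D(s_i\mu)$. It sends $f_ie_\beta v_\mu$ to a nonzero multiple of $e_ie_{s_i\beta}v_{s_i\mu}$, and it sends the weight $\mu+\beta-\alpha_i$ to $s_i\mu+s_i\beta+\alpha_i$. By (\ref{eqn:inv}), $(s_i\beta,\alpha_i)$ is a witness for $s_i\mu$.

Next let $\zeta\to s_j\zeta$ be any step. By (\ref{eqn:grow}), $\dot s_jD(\zeta)\subseteq D(s_j\zeta)$. So if $(\beta,\gamma)$ is a witness for $\zeta$, then $(s_j\beta,s_j\gamma)$ is a witness for $s_j\zeta$. Apply this to the remaining steps of the path.
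\end{proof}

Clearly (I) implies (III) in Theorem~\ref{thm:main}. By Proposition~\ref{prop:witness}, (III) implies that all steps of every path to $\nu$ are safe.

\subsection{Proof of sufficiency}
Suppose all steps of some path to $\nu$ are safe. The module $D(\lambda)$ is one-dimensional. By Theorem~\ref{thm:step}(a) and induction along the path, $D(\nu)$ is multiplicity-free. This proves (I), and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Patterns in finite type}\label{sec:4}

From now on, $\g$ is finite-dimensional.

\subsection{Lemmas}
For a pattern $\nu_\Psi$, let $\g_\Psi$ be generated by the root spaces of $\Psi$, and let $\n_\Psi=\n\cap\g_\Psi$. The vector $v_\nu$ is a highest weight vector for a suitable Borel subalgebra of $\g_\Psi$. So it is an extremal vector of an irreducible $\g_\Psi$-module, and
\begin{equation}\label{eqn:pattern}
D(\nu_\Psi)\cong\UU(\n_\Psi)v_\nu\subseteq D(\nu).
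\end{equation}
Hence if $\kappa_\nu$ is multiplicity-free, so is each $\kappa_{\nu_\Psi}$.

\begin{lemma}\label{lemma:obtuse}
Suppose two inversions of $\nu$ form an obtuse angle. If they span a subsystem of type $G_2$, assume that they are its simple roots. Then the pattern in their span is regular antidominant, and is not multiplicity-free.
\end{lemma}
\begin{proof}
In $A_2$ and $B_2$, the only obtuse pair of positive roots is the pair of simple roots. So the pattern is regular antidominant in all cases. A path to it starts at a regular weight and has length at least $3$. Now see Example~\ref{exa:ranktwo}.
\end{proof}

\begin{lemma}\label{lemma:star}
A star is multiplicity-free if and only if it is not forbidden.
\end{lemma}
\begin{proof}
Let the path start at $\sum_jm_j\omega_j$, where $m_0\geq1$. The sizes of its steps are
\[m_0,\quad m_0+m_1,\ \ldots,\ m_0+m_k,\quad (k-1)m_0+m_1+\cdots+m_k.\]
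The corresponding inversions of the star are
\begin{equation}\label{eqn:starinv}
(k-1)\alpha_0+\alpha_1+\cdots+\alpha_k,\quad \alpha_0+\alpha_1,\ \ldots,\ \alpha_0+\alpha_k,\quad\alpha_0.
\end{equation}
Only the last step can fail to be safe. It is safe when its size is at most $k-1$, that is, when the path starts at $\omega_0$.
\end{proof}

Consider a path $\nu_0\to\cdots\to\nu_\ell=\nu$ with labels $i_1,\ldots,i_\ell$ and sizes $n_1,\ldots,n_\ell$. By (\ref{eqn:inv}), the inversions of $\nu$ are the roots $\beta_r=s_{i_\ell}\cdots s_{i_{r+1}}\alpha_{i_r}$, and $\pair{\nu}{\beta_r}=-n_r$. Suppose $\Phi$ is simply laced, and $p<q$ are successive occurrences of the label $i$. Applying $s_{i_{p+1}},\ldots,s_{i_q}$ in turn to $\alpha_i$ gives
\begin{equation}\label{eqn:mesh}
\beta_p+\beta_q=\sum_{p<r<q,\ i_r\text{ adjacent to }i}\beta_r.
\end{equation}

\begin{lemma}\label{lemma:relation}
Let $\Phi$ be simply laced, and suppose no two inversions of $\nu$ form an obtuse angle. Let
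\[\beta+\gamma=\delta_1+\cdots+\delta_k\]
be a relation among inversions, where $\beta\neq\gamma$ and the multiset $\{\delta_1,\ldots,\delta_k\}$ is not $\{\beta,\gamma\}$. Then $k\in\{2,3\}$. The pattern in the span of these roots is a star, and these $k+2$ roots are its inversions.
\end{lemma}
\begin{proof}
Scale the inner product so that roots have squared length $2$. A sum of two or more inversions has squared length at least $4$, so it is not a root. Hence no $\delta_j$ equals $\beta$ or $\gamma$. Therefore
\[2\geq(\delta_j,\beta+\gamma)=(\delta_j,\delta_1+\cdots+\delta_k)\geq2.\]
It follows that the $\delta_j$ are pairwise orthogonal, and $(\delta_j,\beta)=(\delta_j,\gamma)=1$. Pairing the relation with $\beta$ gives $k=2+(\beta,\gamma)\in\{2,3\}$.

The roots $\beta,\delta_1-\beta,\ldots,\delta_k-\beta$ have the Gram matrix of a base of $A_3$ or $D_4$. So this is the type of the subsystem $\Psi$ in their span. In suitable coordinates, $(\beta,\gamma;\delta_1,\ldots,\delta_k)$ is
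\[(\epsilon_1-\epsilon_3,\ \epsilon_2-\epsilon_4;\ \epsilon_1-\epsilon_4,\ \epsilon_2-\epsilon_3)\text{ \ or \ }(\epsilon_1+\epsilon_3,\ \epsilon_1+\epsilon_4;\ \epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2,\ \epsilon_3+\epsilon_4).\]
By inspection, every other root of $\Psi$ forms an obtuse angle with one of these. So $\nu_\Psi$ has exactly these $k+2$ inversions.

They span a space of dimension $k+1$. Thus a path to $\nu_\Psi$ has length $k+2$, uses all $k+1$ labels, and repeats exactly one of them. The inversions satisfy only one linear relation up to scalar, and it involves all of them. By (\ref{eqn:mesh}), the repeated label comes first and last, and is adjacent to all other labels. Hence $\nu_\Psi$ is a star.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:patterns}}
(I) and (II): The ``only if'' statements follow from (\ref{eqn:pattern}) and Lemma~\ref{lemma:star}. Conversely, suppose $\kappa_\nu$ is not multiplicity-free. Demazure characters factor over the components of $\Phi$, so assume $\Phi$ is irreducible. There is nothing to prove for $F_4$ and $G_2$. If two inversions form an obtuse angle, we are done by Lemma~\ref{lemma:obtuse}. Assume that no two do.

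By Theorem~\ref{thm:main} and Proposition~\ref{prop:witness}, there is a witness $(\beta,\gamma)$. Order $\Inv(\nu)$ with $\gamma$ before $\beta$. By (\ref{eqn:kill}) and the PBW theorem, $D(\nu)$ is spanned by the ordered monomials in the $e_\delta$, $\delta\in\Inv(\nu)$, applied to $v_\nu$. So some such vector $e_{\delta_1}\cdots e_{\delta_k}v_\nu$ has weight $\nu+\beta+\gamma$ and is linearly independent of $e_\gamma e_\beta v_\nu$. Let $\Psi$ be the subsystem in the span of $\beta,\gamma,\delta_1,\ldots,\delta_k$. By (\ref{eqn:pattern}), $\kappa_{\nu_\Psi}$ is not multiplicity-free.

\noindent\emph{Case 1:} (types $ADE$) By Lemmas~\ref{lemma:relation} and~\ref{lemma:star}, $\nu_\Psi$ is a forbidden star. Its rank is at most $4$.

\noindent\emph{Case 2:} (types $B$ and $C$) We show that $\beta,\gamma$ and the $\delta_j$ involve at most four of the standard coordinates. Put $\sigma=\beta+\gamma$, and let $|\sigma|\leq4$ be the sum of the absolute values of its coordinates. Let $J$ be the set of coordinates that occur in some $\delta_j$.

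Suppose a coordinate $a$ occurs with both signs among the $\delta_j$. As there are no obtuse angles, two of the $\delta_j$ are $\eta+\epsilon_a$ and $\eta-\epsilon_a$, where $\eta=\pm\epsilon_b$. Say that $a$ is \emph{attached} to $b$. The coordinate $b$ occurs with only one sign, since a root with the opposite sign there would be obtuse to one of these two. If $b\in J$ occurs with only one sign and has $t$ coordinates attached to it, then $|\sigma_b|\geq\max(1,2t)\geq1+t$. Summing over such $b$ gives $\#J\leq|\sigma|$.

If no coordinate cancels in $\beta+\gamma$, then $\beta$ and $\gamma$ involve only coordinates in $J$. Otherwise $|\sigma|=2$, and they involve at most one further coordinate. Either way, $\Psi$ has rank at most $4$.

(III): Suppose $\nu$ has the stated form. In a forbidden star, one of the nonsimple inversions $\alpha_0+\alpha_j$ in (\ref{eqn:starinv}) comes from a step of size at least $2$. So no pattern of $\mu$ is a forbidden star, and $\kappa_\mu$ is multiplicity-free by (II). Each of the reflections $s_{j_m},\ldots,s_{j_1}$ either fixes the current weight or is a step with a new label. Hence $\kappa_\nu$ is multiplicity-free.

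Conversely, let $\kappa_\nu$ be multiplicity-free, and fix a path to $\nu$. Let $p<q$ be successive occurrences of a label. We claim that
\begin{equation}\label{eqn:small}
n_p=1,\text{ and $n_r=1$ whenever $p<r<q$ and $i_r$ is adjacent to $i_p$.}
\end{equation}
To see this, truncate the path after step $q$, so that $\beta_q$ is a simple root. By Lemmas~\ref{lemma:obtuse}--\ref{lemma:relation}, the roots in (\ref{eqn:mesh}) are the inversions of a star that is not forbidden. The only simple root in (\ref{eqn:starinv}) is then $\alpha_0$, so it is $\beta_q$. All the other inversions of this star come from steps of size $1$. This proves (\ref{eqn:small}).

Call a step \emph{large} if its size is at least $2$. By (\ref{eqn:small}), a large step $p$ is the last one with its label. Suppose a later step has a label $j$ adjacent to $i_p$, and let $r$ be the first such step with label $j$. By (\ref{eqn:small}), $j$ does not occur before $p$. So $r$ is the first occurrence of $j$, whence $n_r\geq n_p$. Thus $r$ is large, and is the only step with label $j$.

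Consecutive steps with nonadjacent labels can be exchanged without changing their sizes. By the last paragraph, we may thereby sort the path into three parts. First come the steps of size $1$. Next come the large steps whose labels occur in the first part; these labels are distinct and pairwise nonadjacent. Last come steps with distinct new labels. Let $\mu$ be the weight reached after the second part. The inversions of $\mu$ that come from large steps are simple roots. So $\mu$ is as required.\qed

\section{Tensor products of extremal vectors}\label{sec:5}

\subsection{Reduction to one cluster}
Let $U$ be the unipotent group with Lie algebra $\n$. The ring ${\mathbb C}[U]$ is a domain, graded by the root lattice. Let $H_a\subset{\mathbb C}[U]$ consist of the functions $u\mapsto\phi(uv_{\nu^a})$, where $\phi\in D(\nu^a)^*$. The orbit $Uv_{\nu^a}$ spans $D(\nu^a)$, so $H_a$ is dual to $D(\nu^a)$. The weight $\xi$ corresponds to the degree $\xi-\nu^a$, and $1\in H_a$. In the same way, the span of products
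\[H=H_1\cdots H_m\]
is dual to $N(\nu^1,\ldots,\nu^m)$.

Put $S_a=\supp(\nu^a)$. The degrees of $H_a$ involve only the $\alpha_i$ with $i\in S_a$. So different clusters involve disjoint sets of simple roots. It follows that $H$ is multiplicity-free if and only if each $H_C=\prod_{a\in C}H_a$ is, and that $H$ is then the tensor product of the $H_C$. If the weights of a cluster $C$ lie in one chamber, then $\bigotimes_{a\in C}v_{\nu^a}$ is an extremal vector of the Cartan component. In that case $H_C$ is dual to $D(\nu^C)$. Therefore Theorem~\ref{thm:products} reduces to the next statement.

\begin{proposition}\label{prop:cluster}
If there is only one cluster and $H$ is multiplicity-free, then $\nu^1,\ldots,\nu^m$ lie in one closed Weyl chamber.
\end{proposition}

\subsection{Shared labels}
In this subsection we assume only that $H$ is multiplicity-free. Then so is each $H_a$. For a weight $\xi$ of $D(\nu^a)$, let $g_\xi$ span the corresponding degree of $H_a$; the index $a$ will be clear from context. Call $j$ \emph{shared} if it lies in at least two of the sets $S_a$.

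Fix a shared $j$. Consider all ratios $g_{\xi+\alpha_j}/g_\xi$, where $\xi$ and $\xi+\alpha_j$ are weights of the same $D(\nu^a)$. Each $a$ with $j\in S_a$ provides at least one such ratio. Given ratios coming from $a\neq b$, cross-multiplying produces two elements of $H_aH_b\subseteq H$ of equal degree. So the two ratios are proportional. Hence \emph{all} these ratios are nonzero scalar multiples of one rational function $y_j$ on $U$.

\begin{claim}\label{claim:once}
A shared label $j$ occurs at most once in any path to $\nu^a$.
\end{claim}
\begin{proof}
Suppose steps $r<q$ both have label $j$. Let step $r$ end at $\xi$, and let step $q$ start at $\mu$. Then $\xi$, $\xi+\alpha_j$, $\mu-\alpha_j$ and $\mu$ are weights of $D(\nu^a)$. So
\[g_{\xi+\alpha_j}\,g_{\mu-\alpha_j}=c\,g_\xi\,g_\mu\text{ \ for some $c\neq0$.}\]
View the $g$'s as linear forms on $D(\nu^a)$. This homogeneous identity holds on the closure of the cone over $Uv_{\nu^a}$. That closure is $U$-stable and contains the extremal vectors along the path, so it contains $Uv_\mu$. The irreducible variety $Uv_\mu$ spans $D(\mu)$. Now $\xi$ and $\mu$ are weights of $D(\mu)$, but $\mu-\alpha_j$ is not. So on $Uv_\mu$ the left side vanishes identically and the right side does not, a contradiction.
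\end{proof}

Let $\partial_i$ be the derivation of ${\mathbb C}(U)$ given by $(\partial_ig)(u)=\frac{d}{dt}\,g(\exp(te_i)u)|_{t=0}$. It lowers degrees by $\alpha_i$, and it acts on $H_a$ as the transpose of $e_i$.

\begin{claim}\label{claim:order}
Let $j\in S_a$ be shared, and let $i$ be adjacent to $j$. In any path to $\nu^a$, the label $i$ occurs after the label $j$ if and only if $\partial_iy_j\neq0$. In particular, this condition depends on neither $a$ nor the path.
\end{claim}
\begin{proof}
Let step $r$ be the one with label $j$. Suppose no later step has label $i$, and let step $r$ end at $\xi$. The degrees of $g_\xi$ and $g_{\xi+\alpha_j}$ do not involve $\alpha_i$. So $\partial_i$ kills both, and $\partial_iy_j=0$.

Otherwise, let $q$ be the first later step with label $i$. The Dynkin diagram is a forest. Delete the edge $ij$, and let $K$ be the component of $j$; it does not contain $i$. Among steps $r,\ldots,q$, the only adjacency between a label in $K$ and a label outside $K$ is that between steps $r$ and $q$. So we may reorder these steps as follows: those outside $K$ other than $q$, then $r$, then $q$, then the rest. Thus assume $q=r+1$, and write step $q$ as $\xi\to\zeta=\xi-n\alpha_i$.

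Since $e_i^nv_\zeta\neq0$, we have $\partial_i^ng_\xi\neq0$. Suppose $\partial_iy_j=0$. Then $\partial_i^ng_{\xi+\alpha_j}$ is a nonzero multiple of $y_j\,\partial_i^ng_\xi$. So $\zeta+\alpha_j$ is a weight of $D(\nu^a)$. As $\zeta$ is extremal, this forces $\pair{\zeta}{\alpha_j}<0$. Hence both $\alpha_i$ and $\alpha_j$ are inversions of $\zeta$. By Lemma~\ref{lemma:obtuse} and (\ref{eqn:pattern}), $D(\zeta)\subseteq D(\nu^a)$ is not multiplicity-free, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cluster}}
Assume $m\geq2$, and let $\nu^a\in W\omega_{k_a}$. If $S_a$ is nonempty, then it is connected and contains $k_a$. Consider these two properties:
\begin{itemize}
\item[(P1)] If $i$ and $j$ are adjacent nodes of $\bigcup_aS_a$, then some $S_c$ contains both.
\item[(P2)] If $\nu^a$ is dominant, then $k_a\notin\bigcup_bS_b$.
\end{itemize}
Both hold for a single cluster. Indeed, no $S_a$ is empty, so (P2) is vacuous. If (P1) failed, then each $S_a$ would lie on one side of the edge $ij$ in the forest, and both sides would occur. There would then be more than one cluster.

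We now drop the cluster hypothesis. We show that if $H$ is multiplicity-free and (P1), (P2) hold, then the weights lie in one chamber. Induct on $\sum_a\#\Inv(\nu^a)$. If all $\nu^a$ are dominant, we are done. Otherwise choose $b$ and $i$ with $\pair{\nu^b}{\alpha_i}<0$, so that some path to $\nu^b$ ends with the label $i$. We claim that $\pair{\nu^a}{\alpha_i}\leq0$ for every $a\neq b$.

\noindent\emph{Case 1:} ($i\in S_a$) Then $i$ is shared. Take a path to $\nu^a$. By Claims~\ref{claim:once} and~\ref{claim:order}, its step with label $i$ is followed by no label equal or adjacent to $i$. Hence $\pair{\nu^a}{\alpha_i}<0$.

\noindent\emph{Case 2:} ($i\notin S_a$) Then $i\neq k_a$, using (P2) if $\nu^a$ is dominant. Suppose $i$ is adjacent to some $j\in S_a$. By (P1), there is $c\neq a$ with $i,j\in S_c$. So $j$ is shared. By Case~1 or the choice of $b$, some path to $\nu^c$ ends with the label $i$. Claim~\ref{claim:order} now gives $i\in S_a$, a contradiction. So $i$ is not adjacent to $S_a$, and $\pair{\nu^a}{\alpha_i}=0$.

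By the claim, $f_i$ kills $v_{\nu^1}\otimes\cdots\otimes v_{\nu^m}$. So $N(\nu^1,\ldots,\nu^m)$ is a $\pp_i$-module, and it contains $N(s_i\nu^1,\ldots,s_i\nu^m)$. The latter is therefore multiplicity-free. By Claim~\ref{claim:once}, passing to the weights $s_i\nu^a$ either changes no support or deletes $i$ from all of them. So (P1) persists. A weight that has just become dominant equals $\omega_i$, and then $i$ has been deleted. So (P2) persists as well. By induction, the $s_i\nu^a$ lie in one chamber, and hence so do the $\nu^a$. This proves Proposition~\ref{prop:cluster}, and with it Theorem~\ref{thm:products}.\qed

\end{document}
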